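\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\eps}{\epsilon}
\newcommand{\vi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Pv}{\mathcal{P}_v}
\newcommand{\Pe}{\mathcal{P}_e}
\newcommand{\Pin}{\mathcal{P}_i}
\newcommand{\tO}{\widetilde{O}}

\title{Optimal Quantum Query Algorithms for Analyzing\\ Sparse Electrical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the quantum query complexity of estimating voltages, currents, dissipated powers and effective resistances in a sparse electrical network. Let $\lambda$ be the spectral gap of the normalized Laplacian and $\eps$ the accuracy. For bounded degree and bounded resistance ratio, the four complexities are $\Theta(\lambda^{-3/4}\eps^{-1}+\lambda^{-1}\eps^{-2/3})$, $\Theta(\lambda^{-1/2}\eps^{-1}+\lambda^{-1}\eps^{-2/3})$, $\Theta(\lambda^{-1/2}\eps^{-1})$ and $\Theta(\min\{\lambda^{-1/2}\eps^{-1},\lambda^{-3/4}\eps^{-1/2}\})$, with no logarithmic factors. In particular, effective resistances can be estimated with quadratically better dependence on $\eps$ than in earlier quantum algorithms. Our general bounds remain tight when only one of the degree and the resistance ratio is bounded, provided that the ratio is not exponentially large in $\lambda^{-1/2}$. We also show that, with quantum-readable memory, the $\eps^{-1/2}$ scaling holds for the running time.
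\end{abstract}

\noindent\textbf{Keywords:} quantum query complexity, electrical network, effective resistance, adversary bound, local graph algorithm

\section{Introduction}

Linear algebra is one of the main areas in which quantum computers are expected to help \cite{HHL09}. The query complexity of preparing the solution state of a general sparse linear system is now well understood \cite{BHK26}. Much less is known when the system has structure and the goal is a single number. Resistive networks are a basic example.

In this paper we study four problems introduced by Wang \cite{Wang17}. A network has maximum degree $d$, conductances in $[1,c]$, and a normalized Laplacian with spectral gap at least $\lambda$. It is driven by an external current, which is supplied as a quantum state. One wants a voltage or a current to additive error $\eps$, or the dissipated power or an effective resistance to multiplicative error $\eps$. Wang solved all four problems with $\mathrm{poly}(c,d,1/\lambda,1/\eps)$ queries and proved a lower bound of $\Omega(\lambda^{-1/2})$.

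Chakraborty, Gily\'en and Jeffery \cite{CGJ19} improved the algorithms for power and effective resistance to $\tO(\lambda^{-1/2}\eps^{-1})$ for constant $c$ and $d$. A separate line of work estimates effective resistances by span programs and quantum walks, without assuming a gap \cite{IJ19,AP22}. There, Apers, Roland and Zhang \cite{ARZ26} recently reached a $1/\eps$ dependence and proved it optimal in their setting, where the cost is measured in walk steps. Classical local algorithms have also advanced \cite{AKP19,YLLW25}. Cui, Wei and Yang \cite{CWY26} estimate effective resistances in unweighted graphs to additive error $\eps$ in time $\tO(\lambda^{-5/3}\eps^{-2/3})$. At high accuracy this is faster than all the quantum algorithms above, so the true quantum complexity had to lie elsewhere.

We determine this complexity for all four problems. For constant $c$ and $d\ge5$ the results are as follows.
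\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & Wang, $\tO(\cdot)$ & Later methods, $\tO(\cdot)$ & This paper, $\Theta(\cdot)$\\ \hline
Voltage & $\lambda^{-3}\eps^{-2}$ & $\lambda^{-3/2}\eps^{-1}$ & $\lambda^{-3/4}\eps^{-1}+\lambda^{-1}\eps^{-2/3}$\\
Current & $\lambda^{-3/2}\eps^{-2}$ & $\lambda^{-1}\eps^{-1}$ & $\lambda^{-1/2}\eps^{-1}+\lambda^{-1}\eps^{-2/3}$\\
Power & $\lambda^{-1}\eps^{-1}$ & $\lambda^{-1/2}\eps^{-1}$ & $\lambda^{-1/2}\eps^{-1}$\\
Resistance & $\lambda^{-1}\eps^{-1}$ & $\lambda^{-1/2}\eps^{-1}$ & $\min\{\lambda^{-1/2}\eps^{-1},\ \lambda^{-3/4}\eps^{-1/2}\}$
\end{tabular}
\end{center}
We know of no later paper on voltages and currents in this model. The first two entries of the middle column come from a direct use of block-encoded matrix inversion \cite{GSLW19} and amplitude estimation. For power, our algorithm only removes the logarithmic factors from the method of \cite{CGJ19}, and the main news is the lower bound. For the other three problems the improvement is polynomial. It does not conflict with \cite{ARZ26}, because we read the incidence lists themselves and our bounds depend on $c$ and $d$.

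Our algorithms have two stages. A classical stage explores the part of the network near the terminals and leaves a small residual current. A quantum stage then estimates the contribution of this residual. Such a split is familiar from bidirectional PageRank and resistance estimation \cite{LBG15,YLLW25,CWY26} and from quantum integration \cite{Nov01}. The quantum stage rests on an identity that compares the potentials of two networks term by term over the oracle answers on which they differ. The identity gives an explicit solution of the adversary program, and this is why no logarithms are lost.

The matching lower bounds come from networks that divide a current among many long paths. The route of each path is controlled by a parity, so that estimating an electrical quantity requires counting parities. The upper and lower bounds differ by a factor of at most $O(\sqrt{\min\{c,d\}})$ in the range stated in Theorem~\ref{thm:lower}, and by at most $O(\log d)$ when the incidence lists are sorted by weight.

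Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:query} gives the query-optimal algorithms. We do not claim that these are gate-efficient, and Section~\ref{sec:time} gives versions with explicit running times. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\nm{\cdot}$ for the Euclidean or spectral norm, $M^+$ for the pseudoinverse, $\one$ for the all-ones vector, and $e_v$ for a standard basis vector. The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. We use $\log$ for the base-two logarithm. The notation $\tO$ hides polylogarithmic factors in the parameters and in the number of vertices.

\subsection{Graph theory definitions}

Throughout, $G=(V,E,w)$ is a connected simple graph with $N$ vertices, degrees $\deg(v)\le d$, and weights $1\le w_e\le c$. The weighted degree $D_v$ is the total weight at $v$, so $D_v\ge\deg(v)\ge1$. The Laplacian $L$ is defined by $g^TLg=\sum_{\{u,v\}\in E}w_{uv}(g_u-g_v)^2$ and satisfies $\nm{L}\le2cd$. The normalized Laplacian has spectral gap at least $\lambda$ exactly when
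\begin{equation}\label{eq:gap}
\min_{\beta\in\mathbb R}\sum_vD_v(g_v-\beta)^2\le\frac{g^TLg}{\lambda}\qquad\text{for all }g\in\mathbb R^V.
\end{equation}
This forces $\lambda\le2$. For $S\subsetneq V$, the principal submatrix $L_S$ is positive definite and its inverse has nonnegative entries.

Each vertex has an ordered list of its edges. A \emph{port} is a pair $p=(v,k)$ with $1\le k\le d$, and it is \emph{present} if $k\le\deg(v)$. A present port belongs to an edge $\{v,u\}$ of weight $w_p$, which has a \emph{reverse port} $\bar p=(u,k')$. The \emph{record} of $p$ is $q_p=(\bar p,w_p)$ if $p$ is present, and $q_p=\bot$ otherwise.

\subsection{Electrical flows}

We regard weights as conductances. For an external current $a\perp\one$, let $y[a]$ be the potential that solves $Ly=a$ and $\sum_vD_vy_v=0$. The dissipated power is $\En(a)=a^TL^+a=y^TLy$. The current through a present port $p$ from $v$ to $u$ is $f_p=w_p(y_v-y_u)$, and we put $f_p=0$ on absent ports. Then
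\begin{equation}\label{eq:kirchhoff}
\sum_kf_{(v,k)}=a_v,\qquad\sum_{p\text{ present}}f_p^2/w_p=2\En(a).
\end{equation}
For distinct terminals $s,t$ we write $\chi=e_s-e_t$. Their effective resistance is $R=\En(\chi)$.

\begin{lemma}\label{lem:basic}
For every $a\perp\one$,
\[
\sum_vD_v\,y[a]_v^2\le\frac{\En(a)}{\lambda},\qquad\frac{\nm a^2}{2cd}\le\En(a)\le\frac1\lambda\sum_v\frac{a_v^2}{D_v}.
\]
Moreover $1/(cd)\le R\le\sqrt{24/\lambda}$, and $R\le1/w_e$ if $e=\{s,t\}$ is an edge.
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:gap}. The upper bound on $\En(a)=a^Ty[a]$ follows from it by Cauchy--Schwarz. The lower bounds on $\En(a)$ and $R$ follow from $\nm L\le2cd$.

Let $y=y[\chi]$. A unit electrical flow is acyclic, so every edge $e$ carries current at most $1$. The potential therefore changes by at most $1/w_e\le1$ across $e$, which proves the last claim. Since $y_s-y_t=R$, we may assume by symmetry that $y_s\ge R/2$. A simple path from $s$ to $t$ has at least $R$ edges, and its vertex at distance $j$ from $s$ has potential at least $R/2-j$. Hence
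\[
R/\lambda\ge\nm y^2\ge\sum_{0\le j\le R/2}(R/2-j)^2\ge R^3/24.\qedhere
\]
\end{proof}

\subsection{Problem statement}

We use the three procedures of \cite{Wang17}. The procedure $\Pv$ returns the index of the edge at a given port. The procedure $\Pe$ returns the endpoints and the weight of a given edge. Both write their answers by bitwise addition, and weights have finite binary encodings. The unitary $\Pin$ maps $\ket0$ to $\sum_v\vi_v\ket v$, where $\vi\perp\one$ is an external current with $\nm\vi=1$. A \emph{query} is a controlled use of one of these procedures or its inverse.

We adopt two standard conventions. First, $\Pe$ also returns the two ports of the edge. This amounts to applying $\Pv$ in place, as is usual for sparse matrices and as the second walk implementation in \cite{Wang17} does. Second, $\Pv$ can return a degree, which otherwise takes $O(\log d)$ queries by binary search. For bounded $d$ these conventions change query counts only by a constant factor. A record $q_p$ costs $O(1)$ queries.

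In each problem below, $c,d,\lambda$ and $\eps\in(0,1)$ are given, and the required success probability is $2/3$.

\begin{problem}[ENA-V]
Given $s,t$, estimate the voltage $|\chi^TL^+\vi|$ to additive error $\eps$.
\end{problem}
\begin{problem}[ENA-C]
Given an edge $e=\{s,t\}$, estimate the current $w_e|\chi^TL^+\vi|$ to additive error $\eps$.
\end{problem}
\begin{problem}[ENA-P]
Estimate $\En(\vi)$ to multiplicative error $\eps$.
\end{problem}
\begin{problem}[ENA-ER]
Given $s,t$, estimate $R$ to multiplicative error $\eps$, using only $\Pv$ and $\Pe$.
\end{problem}

Our upper bounds involve the parameter
\[
m=\min\{c,d\}.
\]
If every incidence list is promised to be sorted by decreasing weight, they also hold with $m=\log^2(2d)$.

\section{Analyzing Electrical Networks by Comparing Their Potentials}\label{sec:query}

Section~\ref{sec:estimate} shows how to estimate a function whose differences factor through the oracle. Section~\ref{sec:compare} constructs such factorizations for electrical quantities, and Section~\ref{sec:explore} describes the classical stage. Section~\ref{sec:algs} combines these tools.

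\subsection{Estimating a function from its differences}\label{sec:estimate}

Let $X$ be a finite set of instances on the same vertex set. For $x\in X$, combine the three procedures into the Hermitian unitary
\[
O_x=\Pv\oplus\Pe\oplus\begin{pmatrix}0&\Pin^\dagger\\ \Pin&0\end{pmatrix},
\]
which costs $O(1)$ queries. We omit the last block for ENA-ER. We also write $O_x$ for its tensor product with an identity. A prime marks a quantity belonging to a second instance $x'$.

A function $\Gamma$ on $X\times X$ has \emph{size} $(A,A')$ if there are vectors $u_x,v_x$ such that
\[
\Gamma(x,x')=\bra{u_x}(O_x-O_{x'})\ket{v_{x'}},\qquad\nm{u_x}^2\le A(x),\qquad\nm{v_{x'}}^2\le A'(x').
\]
It has \emph{cost} $T$ if it has size $(T,T)$. This is the relative $\gamma_2$ norm of Belovs \cite{Bel15}, with the norms of the vectors recorded separately. We use four rules.
\begin{enumerate}
\item[(F1)] Sizes add when functions are added, by taking direct sums. A size $(A,A')$ can be rescaled to $(\theta A,A'/\theta)$ for any constant $\theta>0$.
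\item[(F2)] Multiplying $\Gamma$ by $\ip{\alpha_x}{\beta_{x'}}$ multiplies the two entries of its size by $\nm{\alpha_x}^2$ and $\nm{\beta_{x'}}^2$, by taking tensor products.
\item[(F3)] If a function $g$ of the graph can be computed with bounded error by $\kappa\ge1$ queries, then $[g(x)\ne g(x')]$ has cost $O(\kappa)$.
\item[(F4)] For real vectors $h_x$, the function $h_x^T(\vi-\vi')$ has size $(\nm{h_x}^2,1)$, and $(\vi-\vi')^Th_{x'}$ has size $(1,\nm{h_{x'}}^2)$.
\end{enumerate}
For (F4), take the vectors $h_x$ and $\ket0$ in the last block of $O_x$. For (F3), let $x_j$ be the answer to the graph query $j$. By the adversary lower bound \cite{HLS07} and its dual form \cite[Theorem~3.4]{LMRSS11}, there are vectors with
\[
\sum_{j:\,x_j\ne x'_j}\ip{\alpha_{x,j}}{\beta_{x',j}}=[g(x)\ne g(x')],\qquad\sum_j\nm{\alpha_{x,j}}^2,\ \sum_j\nm{\beta_{x,j}}^2=O(\kappa).
\]
Since $\bra{j,x_j}(O_x-O_{x'})\ket{j,0}=[x_j\ne x_j']$, we can take $u_x=\sum_j\ket{j,x_j}\otimes\alpha_{x,j}$ and $v_x=\sum_j\ket{j,0}\otimes\beta_{x,j}$.

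The idea of the next lemma is to build the whole phase estimation state without error and to approximate only once, as in \cite{ARZ26}. The last step of its proof is the state conversion method of \cite{Bel15,BY23,BJY24}.

\begin{lemma}\label{lem:estimate}
Let $F:X\to\mathbb R$.
\begin{enumerate}
\item[(a)] If $F-F'$ has cost $T$, then $O(1+T/\eps)$ queries suffice to estimate $F$ to additive error $\eps$ with probability $0.9$.
\item[(b)] If $F>0$, $\eps<1$, and $F-F'$ has size $(TF,TF')$, then the same holds for multiplicative error $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\omega>0$ with $\omega\eps\le1$ and $\omega|F|\le1$ on $X$. Let $n=\lceil C/(\omega\eps)\rceil$ and
\[
\psi_x=\frac1{\sqrt n}\sum_{j=0}^{n-1}e^{\mathrm{i}j\omega F(x)}\ket j.
\]
For a large enough constant $C$, measuring $\psi_x$ in the Fourier basis gives $F(x)$ to within $\eps$ with probability $0.99$. This is the usual analysis of phase estimation. Put
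\[
\Gamma(x,x')=1-\ip{\psi_x}{\psi_{x'}}=(F-F')\cdot\frac{\mathrm i}{n}\sum_{j=0}^{n-1}\int_0^{j\omega}e^{-\mathrm i\xi F}e^{\mathrm i\xi F'}\,d\xi.
\]
The last factor is an inner product of two vectors with squared norms at most $n\omega=O(1/\eps)$. As $X$ is finite, these vectors lie in a finite-dimensional space. By (F2), $\Gamma$ has cost $T_1=O(T/\eps)$. Let $u_x,v_x$ witness this.

Put $\tilde u_x=O_xu_x$ and $M=I-O_xO_{x'}$. Then $\Gamma=\bra{\tilde u_x}M\ket{v_{x'}}$. Since $\Gamma$ is a Hermitian matrix, also $\Gamma=\bra{v_x}M\ket{\tilde u_{x'}}$. Define
\[
\zeta_x=\tfrac12(\tilde u_x+v_x)\oplus\tfrac12O_x(\tilde u_x-v_x).
\]
Using $O_xMO_{x'}=-M$, we get $\bra{\zeta_x}M\ket{\zeta_{x'}}=\Gamma$ and $\nm{\zeta_x}^2\le T_1$. Thus the families $\ket0\oplus O_x\zeta_x$ and $\psi_x\oplus\zeta_x$ have the same Gram matrix. Some unitary $U$, independent of $x$, maps the first family to the second.

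Now take $J$ copies of the first summand and one copy of the second. Start with $\ket0/\sqrt J$ in each of the $J$ copies and zero in the second summand. In step $j=1,\dots,J$, apply $O_x$ to the second summand, and then apply $U$ to the $j$-th copy together with the second summand. If the second summand had initially held $\zeta_x/\sqrt J$, every step would restore it, and every copy would end as $\psi_x/\sqrt J$. The actual final state is therefore within $2\sqrt{T_1/J}$ of $J^{-1/2}\sum_j\ket j\otimes\psi_x$. It suffices to take $J=O(1+T_1)$.

(b) We have
\[
\ln F-\ln F'=(F-F')\int_0^\infty\frac{d\xi}{(F+\xi)(F'+\xi)}.
\]
The integral is an inner product of vectors with squared norms $1/F$ and $1/F'$. So $\ln F-\ln F'$ has cost $T$, and we apply (a) to $\ln F$ with error $\eps/2$.
\end{proof}

For fixed $N$ there are finitely many graph oracles, but $\Pin$ ranges over a compact continuum. In that case we apply the lemma to a finite net, with error $\eps/2$. The query bound does not depend on the net. A fine enough net therefore changes both $F$ and the output distribution by as little as we wish. We will not mention this again.

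\subsection{Comparing two networks}\label{sec:compare}

Suppose that each $x\in X$ comes with two external currents $a_x$ and $b_x$. For a pair $x,x'$, let $y$ and $f$ be the potential and flow of $a=a_x$ in $x$. Let $y'$ and $f'$ be those of $b'=b_{x'}$ in $x'$. For a port $p=(v,k)$ define
\[
t_p=f'_p\,y_v-f_p\,y'_v.
\]

\begin{lemma}\label{lem:identity}
$b'^Ty-a^Ty'=\sum_p[q_p\ne q'_p]\,t_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:kirchhoff},
\begin{equation}\label{eq:vertexsum}
\sum_kt_{(v,k)}=b'_vy_v-a_vy'_v,
\end{equation}
so the left side is $\sum_pt_p$. If $q_p=q'_p=\bot$, then $t_p=0$. If $q_p=q'_p\ne\bot$, then the edge $\{v,u\}$ at $p$ has the same weight and the same reverse port in both networks. In this case $q_{\bar p}=q'_{\bar p}$ and
\[
t_p+t_{\bar p}=f'_p(y_v-y_u)-f_p(y'_v-y'_u)=0.\qedhere
\]
\end{proof}

To factor this sum efficiently, we need to know the scale of the weights at each vertex. We assign to each vertex a \emph{profile} $\tau_v$ with the following properties. It can be computed with $O(\sqrt m)$ queries. It determines $\deg(v)$, and it determines numbers $M_p\ge w_p$ for the present ports at $v$ such that
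\begin{equation}\label{eq:profile}
\sum_{k\le\deg(v)}M_{(v,k)}\le2mD_v.
\end{equation}
For $m=c$, the profile is the degree and $M_p=c$. For $m=d$, it consists of the degree and the largest weight at $v$, which can be found with $O(\sqrt d)$ queries \cite{DH96}; we let $M_p$ be that weight. For sorted lists, it consists of the degree and the weights in positions $1,2,4,\dots$. We then let $M_{(v,k)}$ be the weight in position $2^{\lfloor\log k\rfloor}$. This is at most the weight in position $\lceil k/2\rceil$, which gives \eqref{eq:profile}.

Finally, put $n_v=\min_{x\in X}D_v$ and
\[
\mu(a)=\max_{x\in X}\Big(\En_x(a_x)+\sum_v\frac{a_x(v)^2}{n_v}\Big).
\]

\begin{lemma}\label{lem:compare}
We have $b'^Ty-a^Ty'=\Gamma_0+\Gamma$, where
\[
\Gamma_0=\sum_v[\tau_v\ne\tau'_v](b'_vy_v-a_vy'_v)
\]
and $\Gamma$ has size $O(\sqrt{m/\lambda})\cdot(\En_x(a),\En_{x'}(b'))$. The sum $\Gamma_0+\Gamma$ has cost $O\big(\sqrt{m\,\mu(a)\mu(b)/\lambda}\big)$.
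\end{lemma}

\begin{proof}
Start from Lemma~\ref{lem:identity}, and use \eqref{eq:vertexsum} at every vertex whose profiles differ. This gives $\Gamma=\Gamma_1-\Gamma_2$, where
\[
\Gamma_1=\sum_{p=(v,k)}[q_p\ne q'_p]\,[\tau_v=\tau'_v]\,t_p,\qquad
\Gamma_2=\sum_v[\tau_v\ne\tau'_v]\sum_{p\text{ at }v}[q_p=q'_p\ne\bot]\,t_p.
\]
For $\sigma>0$ define two-dimensional vectors
\[
\alpha_p(\sigma)=\big(\sqrt\sigma\,y_v,\,-f_p/\sqrt\sigma\big),\qquad\beta_p(\sigma)=\big(f'_p/\sqrt\sigma,\,\sqrt\sigma\,y'_v\big).
\]
They depend only on $x$ and only on $x'$, respectively, and $\ip{\alpha_p(\sigma)}{\beta_p(\sigma)}=t_p$.

For $\Gamma_1$, let $\theta=\sqrt{\lambda/m}$. Equal profiles have the same present ports and the same numbers $M_p$. Hence $[\tau_v=\tau'_v]\,t_p$ is the inner product of $\ket{\tau_v}\otimes\alpha_p(\theta M_p)$ and $\ket{\tau'_v}\otimes\beta_p(\theta M'_p)$, where a vector is replaced by zero if its port is absent. By \eqref{eq:profile}, \eqref{eq:kirchhoff} and Lemma~\ref{lem:basic},
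\[
\sum_{p\text{ present}}\nm{\alpha_p(\theta M_p)}^2\le\frac{2m\theta}{\lambda}\En_x(a)+\frac2\theta\En_x(a)=4\sqrt{m/\lambda}\;\En_x(a),
\]
and likewise for $\beta$. Each $[q_p\ne q_p']$ has cost $O(1)$ by (F3). Rules (F1) and (F2) now give the claimed size.

For $\Gamma_2$, the inner sum at $v$ is the inner product of
\[
\sum_p\ket{p,q_p}\otimes\alpha_p(\sqrt\lambda\,w_p)\qquad\text{and}\qquad\sum_p\ket{p,q'_p}\otimes\beta_p(\sqrt\lambda\,w'_p),
\]
each sum being over the ports at $v$ present in its own network. Summed over $v$, the squared norms are at most $3\En_x(a)/\sqrt\lambda$ and $3\En_{x'}(b')/\sqrt\lambda$. Each $[\tau_v\ne\tau'_v]$ has cost $O(\sqrt m)$, so $\Gamma_2$ has the claimed size too.

It remains to bound $\Gamma_0$. Write $b'_vy_v=(\sqrt{n_v}\,y_v)(b'_v/\sqrt{n_v})$. By Lemma~\ref{lem:basic}, the sum $\sum_v[\tau_v\ne\tau'_v]\,b'_vy_v$ has size $O(\sqrt m)\cdot(\mu(a)/\lambda,\mu(b))$. The other half of $\Gamma_0$ is symmetric. Rescaling each piece by (F1) proves the last claim.
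\end{proof}

\subsection{Exploring the network near the terminals}\label{sec:explore}

The classical stage is the local push method of Andersen, Chung and Lang \cite{ACL07}, in the active-set form of Wei and Yang \cite{WY26}. We run it on a weighted graph and without teleportation.

\begin{lemma}\label{lem:explore}
For every $B\ge1$, a deterministic algorithm makes $O(B)$ classical queries and outputs vectors $\phi,\rho$ such that, in every network consistent with the answers,
\[
\chi=L\phi+\rho,\qquad\sum_v\frac{\rho_v^2}{\deg(v)}\le\frac4B.
\]
The algorithm queries the degree of every vertex in the support of $\rho$.
\end{lemma}

\begin{proof}
Let $r=1/B$. For $S\subsetneq V$, let $\phi_S$ be the vector supported on $S$ for which $\rho_S=e_s-L\phi_S$ equals $r\deg(v)$ at each $v\in S$. Both vectors are determined by the edges incident to $S$.

Start from $S=\emptyset$. Stop if $\rho_S(v)\le2r\deg(v)$ for all $v$. Otherwise form $S'$ by adding every vertex with $\rho_S(v)>r\deg(v)$, and repeat with $S'$.

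We claim that $\phi_S\ge0$ throughout. Suppose this holds for $S$. Then $\rho_S\ge0$ outside $S$, and hence everywhere. Also $\sum_v\rho_S(v)=1$. Since $\rho_S\ge r\deg$ on $S'$, we obtain
\begin{equation}\label{eq:volume}
\sum_{v\in S'}\deg(v)\le B.
\end{equation}
If $S'=V$, we read the whole network and output $\phi=L^+\chi$ and $\rho=0$. Otherwise, on $S'$ we have
\begin{equation}\label{eq:monotone}
\phi_{S'}-\phi_S=L_{S'}^{-1}(\rho_S-r\deg)|_{S'}\ge0,
\end{equation}
which proves the claim.

The set grows in every round, so the process ends. It reads the edges incident to the final set and the degrees of $s$ and of their endpoints. By \eqref{eq:volume} this takes $O(B)$ queries. At the end, $\sum_v\rho_S(v)^2/\deg(v)\le2r$. Run the same process from $t$ and subtract the results. The two residuals are nonnegative, so their difference satisfies the stated bound.
\end{proof}

After the exploration, let $X$ be the set of instances consistent with the answers. The vectors $\phi$ and $\rho$ are the same on all of $X$, and $n_v\ge\deg(v)$ on the support of $\rho$. Lemma~\ref{lem:basic} gives
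\begin{equation}\label{eq:mu}
\mu(\rho)=O\Big(\frac1{\lambda B}\Big),\qquad\mu(\vi)=O\Big(\frac1\lambda\Big).
\end{equation}

\subsection{Using the comparison to analyze electrical networks}\label{sec:algs}

\begin{theorem}\label{thm:V}
ENA-V can be solved with
\[
O\Big(\frac1{\lambda^{3/4}\eps}+\frac{m^{1/3}}{\lambda\,\eps^{2/3}}\Big)
\]
queries.
\end{theorem}

\begin{proof}
Run Lemma~\ref{lem:explore}, and let $F=\chi^TL^+\vi$ on the resulting set $X$. Let $h=y[\chi]$ and $y=y[\rho]$ in $x$, and let $y'=y[\vi']$ in $x'$. The vectors $h$ and $\phi+y$ differ by a multiple of $\one$. Also $F=h^T\vi$ and $F'=\phi^T\vi'+\rho^Ty'$. Therefore
\[
F-F'=h^T(\vi-\vi')+\big(\vi'^Ty-\rho^Ty'\big).
\]
We have $\nm h^2\le R/\lambda$. By (F4), Lemma~\ref{lem:compare} and \eqref{eq:mu}, the cost of $F-F'$ is
\begin{equation}\label{eq:Vcost}
O\Big(\sqrt{R_{\max}/\lambda}+\sqrt{m\,\mu(\rho)}\,/\lambda\Big),
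\end{equation}
where $R_{\max}$ is the maximum of $R$ on $X$. Lemma~\ref{lem:basic} gives $R_{\max}=O(\lambda^{-1/2})$. By Lemma~\ref{lem:estimate}(a), the two stages together use
\[
O\Big(B+\frac1{\lambda^{3/4}\eps}+\frac{\sqrt m}{\lambda^{3/2}\eps\sqrt B}\Big)
\]
queries. Take $B=\lceil m^{1/3}\lambda^{-1}\eps^{-2/3}\rceil$ and output the absolute value of the estimate.
\end{proof}

\begin{theorem}\label{thm:C}
ENA-C can be solved with
\[
O\Big(\frac{\sqrt c}{\sqrt\lambda\,\eps}+\frac1\lambda\min\Big\{\frac{\sqrt{mc}}{\eps},\ \frac{m^{1/3}c^{2/3}}{\eps^{2/3}}\Big\}\Big)
\]
queries.
\end{theorem}

\begin{proof}
Query the edge $e$, restrict $X$ accordingly, and estimate the voltage across $e$ to error $\eps/w_e$. Now $R_{\max}\le1/w_e$, so the first term of \eqref{eq:Vcost} contributes $O(\sqrt{c/\lambda}/\eps)$ queries. With $B=\lceil m^{1/3}\lambda^{-1}(c/\eps)^{2/3}\rceil$, the exploration and the second term contribute $O(B)$.

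Alternatively, skip the exploration and use $\phi=0$, $\rho=\chi$. Since $n_s,n_t\ge w_e$, we have $\mu(\chi)\le3/w_e$. The second term then contributes $O(\sqrt{mc}/(\lambda\eps))$ queries.
\end{proof}

\begin{theorem}\label{thm:P}
ENA-P can be solved with $O(\sqrt{cd/\lambda}\,/\eps)$ queries.
\end{theorem}

\begin{proof}
Let $F=\En(\vi)$, with $y=y[\vi]$ in $x$ and $y'=y[\vi']$ in $x'$. Lemma~\ref{lem:identity} gives
\[
F-F'=y^T(\vi-\vi')+(\vi-\vi')^Ty'+\sum_p[q_p\ne q'_p]f'_py_v-\sum_p[q_p\ne q'_p]f_py'_v,
\]
where $v$ is the vertex of $p$. The first term has size $(F/\lambda,1)$, and $1\le2cdF'$ by Lemma~\ref{lem:basic}. The third term has size $O(1)\cdot(dF/\lambda,\,2cF')$, because each vertex has $d$ ports and $\sum_pf_p'^2\le2cF'$. After rescaling, both have size $O(\sqrt{cd/\lambda})\cdot(F,F')$. The other two terms are symmetric. Apply Lemma~\ref{lem:estimate}(b).
\end{proof}

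\begin{theorem}\label{thm:ER}
ENA-ER can be solved with
\[
O\Big(\min\Big\{\frac{\sqrt m}{\sqrt\lambda\,\eps},\ \frac{m^{1/4}\sqrt{cd}}{\lambda^{3/4}\sqrt\eps}\Big\}\Big)
\]
queries. Moreover, $R$ can be estimated to additive error $\delta\in(0,1)$ with $O(m^{1/4}\lambda^{-3/4}\delta^{-1/2})$ queries.
\end{theorem}

\begin{proof}
For the first term of the minimum, compute $\tau_s$ and $\tau_t$ with success probability $0.9$, and let $X$ be the set of instances with these profiles. Apply Lemma~\ref{lem:compare} with $a=b=\chi$. Then $\Gamma_0=0$, so $R-R'$ has size $O(\sqrt{m/\lambda})\cdot(R,R')$. Lemma~\ref{lem:estimate}(b) gives the bound.

For the additive estimate, run Lemma~\ref{lem:explore}. Expanding $\chi=L\phi+\rho$ yields
\begin{equation}\label{eq:split}
R=\phi^T(\chi+\rho)+\En(\rho).
\end{equation}
The first term is known. By Lemma~\ref{lem:compare} with $a=b=\rho$ and by \eqref{eq:mu}, the difference $\En_x(\rho)-\En_{x'}(\rho)$ has cost $O(\sqrt m\,\lambda^{-3/2}/B)$. The total number of queries is thus
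\[
O\Big(B+\frac{\sqrt m}{\lambda^{3/2}\delta B}\Big).
\]
Take $B=\lceil m^{1/4}\lambda^{-3/4}\delta^{-1/2}\rceil$. Since $R\ge1/(cd)$, the choice $\delta=\eps/(cd)$ gives the second term of the minimum.
\end{proof}

The resistance is quadratic in the residual, while a voltage is linear in it. This explains the different exponents $1/2$ and $2/3$ in Theorems~\ref{thm:ER} and~\ref{thm:V}.

\section{Analyzing Electrical Networks by Solving Linear Systems}\label{sec:time}

The unitary $U$ in Lemma~\ref{lem:estimate} need not have a small circuit. In this section we replace it by explicit linear algebra and count all operations. We treat $c$ and $d$ as constants and assume that each query takes polylogarithmic time. We also assume a classical memory that can be read in superposition in polylogarithmic time. The algorithm fills this memory itself, and the cost of doing so is included.

We first bound the time of the exploration. A bound of this form was proved for PageRank on unweighted graphs by Cui, Wei and Yang \cite{CWY26} and by Zhou \cite{Zhou26}. We give a short proof of the version that we need.

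\begin{lemma}\label{lem:fastexplore}
For $B\ge1$, in time $\tO(B/\sqrt\lambda)$ and with $O(B)$ queries, one can compute with probability $0.99$ vectors $\phi,\rho$ with $O(B)$ nonzero entries such that
\[
\chi=L\phi+\rho,\qquad\nm\rho^2=O(1/B),\qquad\nm\phi=O(\lambda^{-3/4}+\lambda^{-1}B^{-1/2}).
\]
\end{lemma}

\begin{proof}
Diagonally dominant systems can be solved in nearly linear time, with logarithmic dependence on the precision and the failure probability \cite{ST14}. If $N<4B$, read the whole network and let $\phi\perp\one$ be a sufficiently accurate approximation of $L^+\chi$.

Assume now that $N\ge4B$. A vector $g$ supported on at most $N/2$ vertices has norm at most $\sqrt2$ times that of its projection orthogonal to $\one$. In particular $g^TLg\ge\lambda\nm g^2/2$.

Run the process of Lemma~\ref{lem:explore} with approximate solves, so that each entry of the computed residual $\tilde\rho$ is within $\eta$ of that of $\rho_S$. Here $\eta$ is a small constant multiple of $\lambda r^{5/2}$. Stop if $\tilde\rho\le3r\deg$ everywhere. Otherwise add every $v\notin S$ with $\tilde\rho(v)>r\deg(v)+\eta$. Each added vertex has $\rho_S(v)>r\deg(v)$, so \eqref{eq:volume} and \eqref{eq:monotone} still hold. Each round takes time $\tO(B)$.

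We now count rounds. Let $S_0\subset\dots\subset S_n$ be the successive sets. Write $\phi_k=\phi_{S_k}$, $A_k=S_{k+1}\setminus S_k$ and $g_k=\rho_{S_k}-r\deg$. For $k<n$, the vector $g_k$ vanishes on $S_k$, is at most $2\eta$ outside $S_{k+1}$, and exceeds $r$ somewhere on $A_k$. Put
\[
T_k=(\phi_n-\phi_k)^TL(\phi_n-\phi_k).
\]
On $S_n$ we have $L(\phi_n-\phi_k)=g_k$. So $\phi_{k+1}-\phi_k$ is $L$-orthogonal to $\phi_n-\phi_{k+1}$, and \eqref{eq:monotone} gives
\[
T_k-T_{k+1}\ge\frac{\nm{g_k|_{A_k}}^2}{2cd}\ge\frac{r^2}{2cd}.
\]
Since $\phi_n\ge0$, we also have
\[
T_k=\sum_{v\in S_n\setminus S_k}\phi_n(v)g_k(v)\le\nm{\phi_n|_{A_k}}\,\nm{g_k|_{A_k}}+2\eta\nm{\phi_n}_1.
\]
The right-hand side $e_s-r\deg$ of the system on $S_n$ has norm at most $2$. Hence $T_0\le8/\lambda$ and $\nm{\phi_n}_1\le4\sqrt B/\lambda$. By the choice of $\eta$, the last term above is at most $T_k/2$. Summing and applying Cauchy--Schwarz,
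\[
\sum_{j=k}^{n-1}T_j\le2\nm{\phi_n-\phi_k}\sqrt{2cd\,T_k}\le4\sqrt{cd/\lambda}\;T_k.
\]
The sequence $T_k$ is decreasing, so it halves every $O(\lambda^{-1/2})$ rounds. As $T_0\le8/\lambda$ and $T_{n-1}=\Omega(r^2)$, we conclude that $n=\tO(\lambda^{-1/2})$.

Repeat from $t$, let $\phi$ be the difference of the two computed potentials, and let $\rho=\chi-L\phi$. The stopping rule gives $\nm\rho^2=O(1/B)$. The support of $\phi$ has at most $2B\le N/2$ vertices, so $\nm\phi\le\sqrt2\,\nm{L^+(\chi-\rho)}$. Lemma~\ref{lem:basic} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:time}
In the above model, ENA-ER can be solved in time $\tO(\lambda^{-1}\eps^{-1/2})$, and ENA-V and ENA-C can be solved in time $\tO(\lambda^{-3/4}\eps^{-1}+\lambda^{-7/6}\eps^{-2/3})$.
\end{theorem}

\begin{proof}
Run Lemma~\ref{lem:fastexplore}. Store $\phi$ and $\rho$ in binary trees of partial sums, so that the corresponding states can be prepared in time $\tO(1)$ \cite{KP17}.

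Write $L=CC^T$, where $C$ is the signed incidence matrix with columns scaled by $\sqrt{w_e}$. Its nonzero singular values are at least $\sqrt\lambda$. We use two results of \cite[Lemma~48 and Theorem~41]{GSLW19}. First, $C/\sqrt{2cd}$ has a block-encoding that uses $O(1)$ queries. Second, if a block-encoded matrix $A$ has no nonzero singular value below $\sigma\le1/2$, then $(\sigma/2)A^+$ can be block-encoded to error $\eta\le\sigma$ with $O(\sigma^{-1}\log(1/\eta))$ uses of the encoding of $A$. Since $L^+=(C^+)^TC^+$, we can block-encode a $\Theta(\lambda)$ multiple of $L^+$ in time $\tO(\lambda^{-1/2})$.

For $b\in\{\rho,\vi\}$, the Hadamard test and amplitude estimation \cite{BHMT02} now give $\rho^TL^+b$ to additive error $\delta$ in time
\[
\tO\big(\lambda^{-1/2}+\lambda^{-3/2}\nm\rho\nm b/\delta\big).
\]

For ENA-ER, use \eqref{eq:split} with $\delta=\eps/(cd)$. The total time is $\tO(B\lambda^{-1/2}+\lambda^{-3/2}/(B\eps))$. Take $B=\lceil(\lambda\eps)^{-1/2}\rceil$.

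For ENA-V, write $\chi^TL^+\vi=\phi^T\vi+\rho^TL^+\vi$. A Hadamard test estimates the first term to error $\eps/2$ in time $\tO(1+\nm\phi/\eps)$. The total time is
\[
\tO\big(B\lambda^{-1/2}+\lambda^{-3/4}/\eps+\lambda^{-3/2}/(\eps\sqrt B)\big).
\]
Take $B=\lceil(\lambda\eps)^{-2/3}\rceil$. For constant $c$, ENA-C reduces to ENA-V by Ohm's law.
\end{proof}

The resistance bound improves on the time $\tO(\lambda^{-1/2}\eps^{-1})$ of \cite{CGJ19} when $\eps\ll\lambda$. On bounded-degree graphs it improves on the classical time $\tO(\lambda^{-5/3}\eps^{-2/3})$ of \cite{CWY26} in both parameters. If $B$ is chosen as in Section~\ref{sec:algs} instead, these explicit circuits attain the query bound of Theorem~\ref{thm:V} and the second bound of Theorem~\ref{thm:ER}, up to logarithmic factors.

\section{Lower Bounds on the Complexity of Electrical Network Analysis}\label{sec:lower}

We now show that the bounds of Section~\ref{sec:algs}, with $m$ replaced by $1$, are also lower bounds. They are worst-case bounds over $N$. The hard networks have $\mathrm{poly}(c,d,1/\lambda,1/\eps)$ vertices and sorted incidence lists.

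\begin{theorem}\label{thm:lower}
There are absolute constants $\lambda_0,\eps_0>0$ such that the following holds for all $c\ge1$, $d\ge5$, $\lambda\le\lambda_0$ and $\eps\le\eps_0$.
\begin{enumerate}
\item ENA-V requires $\Omega(\lambda^{-3/4}\eps^{-1}+\lambda^{-1}\eps^{-2/3})$ queries.
\item ENA-P requires $\Omega(\sqrt{cd/\lambda}\,/\eps)$ queries.
\end{enumerate}
If in addition $\lambda\le\lambda_0/\log^2(2c)$, then:
\begin{enumerate}\setcounter{enumi}{2}
\item ENA-C requires $\Omega\big(\sqrt{c/\lambda}\,/\eps+\lambda^{-1}\min\{\sqrt c/\eps,\,(c/\eps)^{2/3}\}\big)$ queries.
\item ENA-ER requires $\Omega\big(\min\{\lambda^{-1/2}\eps^{-1},\,\lambda^{-3/4}\sqrt{cd/\eps}\}\big)$ queries.
\end{enumerate}
\end{theorem}

We first construct the hard networks and establish their properties. Let $c$ and $\ell\ge2$ be powers of two with $\log c\le\ell$. Choose integers $\Delta\ge1$ and $h\ge\log(c\ell)$, put $K=\Delta2^h$, and fix $\sigma\in\{0,1\}$. For a bit array $x\in\{0,1\}^{K\times\ell}$, let $z_j=x_{j1}\oplus\dots\oplus x_{j\ell}$. The network $G(x)$ has four parts.
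\begin{itemize}
\item \emph{Tree.} The vertex $s$ has $\Delta$ children, each the root of a complete binary tree of depth $h$. Level $l\in\{0,\dots,h\}$ has $\Delta2^l$ vertices. Each of them is joined to its parent by an edge of weight
\[
w_l=\max\{1,\min\{c,\,c\ell/2^l\}\}.
\]
There are $K$ leaves.
\item \emph{Tracks.} For each leaf $j$ there are vertices $(j,k,a)$ with $0\le k\le\ell$ and $a\in\{0,1\}$, where $(j,0,0)$ is the leaf itself. For $k\ge1$, join $(j,k-1,a)$ to $(j,k,a\oplus x_{jk})$. This is the parity gadget used in \cite{Wang17}.
\item \emph{Tails.} Join $(j,\ell,a)$ to a new \emph{ground vertex} by a path of $(1+\sigma a)\ell$ edges.
\item \emph{Mirror.} Add a second copy of all of the above, rooted at $t$, that shares only the $2K$ ground vertices with the first. Connect the ground vertices by a $3$-regular graph whose spectral gap is bounded below by an absolute constant \cite{HLW06}. Add an edge $\{s,t\}$ of weight $c$.
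\end{itemize}
All other edges have weight $1$. The maximum degree is $\max\{5,\Delta+1\}$. The degrees and the weight at each port do not depend on $x$, so the lists can be sorted in advance. Each answer of $\Pv$ or $\Pe$ depends on at most one bit of $x$, whose position is known. A query to $G(x)$ can therefore be simulated with $O(1)$ queries to $x$.

Leaf $j$ is connected to the ground by a path of $(2+\sigma z_j)\ell$ edges, which we call \emph{live}. The other track at $j$, together with its tail, is a dead end attached to the ground. Let $W_l=\Delta2^lw_l$ be the total weight of the edges entering level $l$. Then $W_0=\Delta c$ and $W_h=K$. From one level to the next $W_l$ doubles, except for $\log c$ consecutive steps during which it stays equal to $\Delta c\ell$.

\begin{lemma}\label{lem:hardgap}
The normalized Laplacian of $G(x)$ has spectral gap at least $\gamma/\ell^2$, where $\gamma\in(0,1/2]$ is an absolute constant.
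\end{lemma}

\begin{proof}
Let $g\in\mathbb R^V$ have mean zero on the ground vertices, and put $Q=g^TLg$. By \eqref{eq:gap}, it suffices to show that $\sum_vD_vg_v^2=O(\ell^2Q)$.

Expansion shows that the sum of $g_v^2$ over the ground vertices is $O(Q)$. The tracks and tails split into edge-disjoint paths with at most $3\ell$ edges, and each ground vertex is the end of two of them. If $v$ lies on such a path $P$ with ground end $o$, then $g_v^2\le2g_o^2+6\ell Q_P$, where $Q_P$ is the part of $Q$ on $P$. Hence the sum of $g_v^2$ is $O(\ell Q)$ over the leaves and $O(\ell^2Q)$ over all vertices on these paths. These vertices have weighted degree at most $5$.

Consider one of the two trees, and call its root level $-1$. Let $G_l$ be the root mean square of $g$ on level $l$. Let $H_l$ be the root mean square of its differences across the edges entering level $l$. Vertices on the same level have equally many children, so $G_{l-1}\le G_l+H_l$. Therefore
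\[
\sqrt{W_l}\,G_{l-1}\le\sqrt{W_l/W_h}\cdot\sqrt{W_h}\,G_h+\sum_{k=l}^h\sqrt{W_l/W_k}\cdot\sqrt{W_k}\,H_k.
\]
The triangular matrix $(\sqrt{W_l/W_k})_{l\le k}$ has row and column sums $O(1+\log c)=O(\ell)$, and hence norm $O(\ell)$. Similarly $\sum_lW_l/W_h=O(\ell)$. We also have $\sum_kW_kH_k^2\le Q$ and $W_hG_h^2=O(\ell Q)$. It follows that $\sum_{l=0}^hW_lG_{l-1}^2=O(\ell^2Q)$. The vertices on level $l-1$ have equal weighted degrees, which sum to at most $2W_l$. This proves the claim.
\end{proof}

Let $\mathbf u$ be the indicator vector of the $K\ell$ non-ground vertices on the tails with $a=0$ in the half containing $s$. Let $\bar{\mathbf u}$ be its mirror image, and put $\vi^*=(\mathbf u-\bar{\mathbf u})/\sqrt{2K\ell}$. This external current does not depend on $x$.

\begin{lemma}\label{lem:sensitivity}
The networks $G(x)$ have the following properties, with absolute implied constants.
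\begin{enumerate}
\item[(a)] If $\sigma=1$, changing one parity $z_j$ from $0$ to $1$ increases $\ln R$ by $\Omega(\Delta c\ell/K^2)$.
\item[(b)] If $\sigma=0$, then $\chi^TL^+\vi^*=(K-\sum_jz_j)\,\nu$, where $\nu=\Omega((\ell/K)^{3/2})$ does not depend on $x$. Moreover, $\nm{L^+\chi}^2=\Omega(\ell^3/K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mirror symmetry sends $\chi$ to $-\chi$. So $L^+\chi$ vanishes on the ground vertices, and therefore on the dead ends. Let $R_0$ be the resistance between $s$ and the ground in one half, with all ground vertices identified. A unit flow that is split evenly among the leaves shows that
\[
R_0\le\sum_l\frac1{W_l}+\frac{3\ell}K\le\frac1{\Delta c}\Big(2+\frac{1+\log c}{\ell}+3\Big)\le\frac7{\Delta c}.
\]
The two halves are in series with each other and in parallel with the edge $\{s,t\}$. Hence $R=2R_0/(1+2cR_0)$. Of a unit current from $s$ to $t$, the amount $I=1/(1+2cR_0)\ge1/15$ enters the tree.

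(a) Regard the live path at leaf $j$ as one resistor $r_j\in\{2\ell,3\ell\}$, and send a unit current from $s$ to the ground. If all $r_j=2\ell$, every leaf has potential $2\ell/K$. Increasing some $r_j$ lowers a diagonal entry of the grounded Laplacian. Its inverse is nonnegative, so no potential decreases. Hence each resistor $r_j$ always carries current $f_j\ge2/(3K)$.

Let $f$ and $f'$ be the unit electrical flows before and after the change, with edge resistances $r_e$ and $r'_e$. Pairing the potential differences of one with the other flow gives $R_0=\sum_er_ef_ef'_e$ and $R_0'=\sum_er'_ef_ef'_e$. So
\[
R_0'-R_0=\ell f_jf'_j\ge\frac{4\ell}{9K^2}.
\]
Finally, $d\ln R/dR_0=1/(R_0(1+2cR_0))\ge\Delta c/105$ throughout the relevant range.

(b) All live paths have the same length. Each therefore carries current $I/K$, and $I$ does not depend on $x$. On a live path, the vertex at distance $k$ from the ground has potential $Ik/K$. This gives the bound on $\nm{L^+\chi}^2$. The tail with $a=0$ at leaf $j$ is live exactly when $z_j=0$. It then contributes, together with its mirror image,
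\[
\nu=\frac{I\,\ell(\ell+1)}{K\sqrt{2K\ell}}
\]
to $\vi^{*T}L^+\chi$. Otherwise it contributes zero.
\end{proof}

The next lemma combines the known lower bounds for parity and approximate counting \cite{NW99}. We prove it by the adversary method of Ambainis \cite{Amb02}, because we need it for quantities that are not determined by $\sum_jz_j$.

\begin{lemma}\label{lem:counting}
Let $K$ be even and $1\le k\le K/2$. Suppose that $x$ and $x'$ have no correct answer in common whenever $z'$ is obtained from $z$ by changing $k$ zeros to ones. Then any bounded-error quantum algorithm makes $\Omega(\ell K/k)$ queries to $x$.
\end{lemma}

\begin{proof}
Call $(x,x')$ a pair if $\sum_jz_j=K/2$ and $x'$ is obtained by flipping one bit in each of $k$ rows of $x$ with parity zero. Fix one member of a pair and a bit position. At most a fraction $2k/(\ell K)$ of its partners differ from it in that position.

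Let $\alpha_{x,i}^2$ be the probability that a given query asks for bit $i$ on input $x$. This query changes the overlap between the states on $x$ and $x'$ by at most
\[
2\sum_{i:\,x_i\ne x'_i}\alpha_{x,i}\alpha_{x',i}\le\sum_{i:\,x_i\ne x'_i}(\alpha_{x,i}^2+\alpha_{x',i}^2).
\]
So the average absolute overlap over all pairs changes by at most $4k/(\ell K)$. It starts at $1$ and must end at most $2\sqrt2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may round $c$ down to a power of two. Let $\ell$ be the largest power of two with $\gamma/\ell^2\ge\lambda$, so that $\ell=\Theta(\lambda^{-1/2})$. For small enough $\lambda_0$ we have $\ell\ge16$, and the additional assumption gives $\ell\ge\log c$. Below, $C$ is a sufficiently large absolute constant, and $\eps_0$ is sufficiently small in terms of $C$.

\medskip\noindent\textbf{Effective resistance.} Take $\sigma=1$ and $\Delta=d-1$. Let $K_0=\Delta c\ell$ be the smallest allowed value of $K$. Two resistances whose natural logarithms differ by more than $3\eps$ have no correct estimate in common. By Lemma~\ref{lem:sensitivity}(a), Lemma~\ref{lem:counting} therefore applies whenever $kK_0/K^2\ge C\eps$.

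If $C\eps K_0\ge1$, take $K=K_0$ and $k=\lceil C\eps K_0\rceil\le K/2$. This gives $\Omega(\ell/\eps)$. Otherwise take $k=1$ and the largest allowed $K\le\sqrt{K_0/(C\eps)}$. This gives $\Omega(\ell^{3/2}\sqrt{cd/\eps})$. Item 4 follows.

\medskip\noindent\textbf{Voltage and current: queries to the graph.} Take $\sigma=0$, $\Delta=1$, $\vi=\vi^*$ and $e=\{s,t\}$. By Lemma~\ref{lem:sensitivity}(b), Lemma~\ref{lem:counting} applies to the current on $e$ whenever $kc(\ell/K)^{3/2}\ge C\eps$.

If $C\eps\sqrt c\ge1$, take $K=c\ell$ and $k=\lceil C\eps\sqrt c\rceil\le K/2$. This gives $\Omega(\ell^2\sqrt c/\eps)$. Otherwise $\ell(c/(C\eps))^{2/3}\ge c\ell$, and we take $k=1$ and the largest power of two $K\le\ell(c/(C\eps))^{2/3}$. This gives $\Omega(\ell^2(c/\eps)^{2/3})$. We have proved the second term of item 3. In the construction with $c=1$, the current on $e$ equals the voltage across it. This proves the second term of item 1.

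\medskip\noindent\textbf{Voltage and current: queries to $\Pin$.} Fix the graph. Two external currents at angle $\theta$ can be prepared by unitaries at distance at most $\theta$. By the hybrid argument \cite{BBBV97}, distinguishing them takes $\Omega(1/\theta)$ queries.

Suppose that the goal is to estimate $|g^T\vi|$, where $g\perp\one$ and $\nm g\ge3\eps$. Choose a unit vector $\vi_0$ orthogonal to $g$ and $\one$, and put
\[
\vi_1=\cos\theta\;\vi_0+\sin\theta\;g/\nm g,\qquad\sin\theta=3\eps/\nm g.
\]
The two values are $0$ and $3\eps$, so $\Omega(\nm g/\eps)$ queries are needed.

For ENA-V, use a path of $\ell$ unit edges from $s$ to $t$. Its gap is $1-\cos(\pi/\ell)\ge\lambda$, and $g=L^+\chi$ has $\nm g^2\ge\ell^3/12$. For ENA-C, use $G(x)$ with $\sigma=0$, $\Delta=1$ and $K=c\ell$. Then $g=cL^+\chi$ has $\nm g^2=\Omega(c\ell^2)$ by Lemma~\ref{lem:sensitivity}(b). This proves the first terms of items 1 and 3.

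\medskip\noindent\textbf{Power.} Take a path of $\ell$ unit edges, and attach $d-1$ pendant edges of weight $c$ to one end $o$. If $g_o=0$, then $\sum_vD_vg_v^2\le2\ell^2g^TLg$. So the gap is at least $1/(2\ell^2)\ge\lambda$.

The largest eigenvalue $\Lambda$ of $L$ is at least $D_o\ge c(d-1)$. The smallest positive eigenvalue $\Lambda_2$ is at most $8\pi^2/\ell^2$. To see this, use the test vector that equals $\sin(2\pi j/\ell)$ at the path vertex at distance $j$ from $o$ and vanishes elsewhere. Hence $\kappa=\Lambda/\Lambda_2$ is $\Omega(cd/\lambda)$ and is at least $4$.

Let $\xi$ and $\xi_2$ be unit eigenvectors for $\Lambda$ and $\Lambda_2$. The external current $\cos\theta\,\xi+\sin\theta\,\xi_2$ dissipates power $(1+(\kappa-1)\sin^2\theta)/\Lambda$. Choose $\sin^2\theta$ to be $1/(\kappa-1)$ in one instance and $(1+8\eps)/(\kappa-1)$ in the other. The powers are $2/\Lambda$ and $(2+8\eps)/\Lambda$, which have no correct estimate in common. The angles differ by $O(\eps/\sqrt\kappa)$. The hybrid argument gives item 2.
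\end{proof}

\section{Discussion}\label{sec:discussion}

We have determined the quantum query complexity of the four network problems up to constant factors whenever $\min\{c,d\}$ is bounded, in the range of Theorem~\ref{thm:lower}. For dissipated power the bound is tight for all $c$ and all $d\ge5$. For effective resistance there are two regimes. The $1/\eps$ scaling of amplitude estimation is optimal down to $\eps\approx\sqrt\lambda/(cd)$, and below that point the optimal scaling is $\eps^{-1/2}$.

Wang \cite{Wang17} asked whether Laplacian systems admit quantum algorithms that are sublinear in the condition number. Orsucci and Dunjko \cite{OD21} ruled this out for general positive definite systems. Theorem~\ref{thm:lower} rules it out for the task of reading a voltage. At constant accuracy, that task needs $\Omega(1/\lambda)$ queries on unweighted graphs of degree five, even when the external current is fixed in advance. This does not settle the question for preparing the normalized solution state.

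Two gaps remain. The first concerns networks in which both $c$ and $d$ are large. For unsorted lists, our bounds for voltages, currents and resistances differ by a power of $\min\{c,d\}$, which reflects the cost of finding heavy edges. Our lower bounds for currents and resistances also assume $\log c=O(\lambda^{-1/2})$.

The second gap is between queries and time. For voltages and resistances with constant $c$ and $d$, its only source, apart from logarithms, is the factor $\lambda^{-1/2}$ in the classical Lemma~\ref{lem:fastexplore}. An exploration running in time $\tO(B)$ would make the circuits of Section~\ref{sec:time} optimal in time for voltages, and for resistances when $\eps\le\sqrt\lambda$. A recent preprint \cite{LXYZ26} announces a local PageRank algorithm whose running time avoids the dependence on the teleportation parameter. We have not checked whether it yields such an exploration.

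\end{document}
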